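\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}[1]{\mathrm{e}\!\left(#1\right)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\Cg}{\mathscr C_g^{\gamma}}

\begin{document}

\title[The Rough Invariance Principle for Theta Sums]{A Short Proof of the Rough Invariance Principle for Theta Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60L20, 60F17, 11L15}
\keywords{Rough paths; theta process; Weyl differencing; L\'evy area}

\begin{abstract}
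Rescaled quadratic Weyl sums converge in law to the theta process of Cellarosi and Marklof. Cellarosi and Selk strengthened this to convergence as geometric rough paths, for every H\"older exponent below $\frac12$, by analyzing rank two theta functions with a triangular cutoff. We give a short and elementary proof of that strengthening. When the iterated integral of a Weyl sum is averaged over a sliding window, it becomes a sum of products of two geometric sums, whose mean is bounded by the Cauchy--Schwarz inequality. This one estimate proves tightness and identifies the limit. It also expresses the limiting L\'evy area as a function of the theta process.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
The theta process $X$ was constructed by Cellarosi and Marklof \cite{CM} as the scaling limit of quadratic Weyl sums. Cellarosi and Selk \cite{CS} gave it a stochastic calculus by showing that the iterated integrals of these sums converge as well. In this paper we reprove their theorem by an elementary argument.

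\subsection{Theta Sums and the Theta Process}
Write $\e{u}=e^{2\pi i u}$. For real $x,\alpha,\beta$ put
\[
 z_n=\e{\left(\tfrac12n^2+\beta n\right)x+\alpha n}.
\]
Let $Z:[0,\infty)\to\C$ be the continuous path which starts at $0$ and has velocity $z_n$ on $(n-1,n)$. Thus $Z(n)=z_1+\dots+z_n$ is a quadratic Weyl sum, or theta sum. We fix $T>0$ and set
\begin{equation}\label{eq:XN}
 X_N(t)=N^{-1/2}Z(Nt),\qquad 0\le t\le T.
\end{equation}
For random $x$, limit laws at a fixed time go back to Jurkat and van Horne \cite{JvH} and to Marklof \cite{Marklof}. Convergence of the whole curve $X_N$ to $X$, in the uniform topology, was proved in \cite{CM}.

\subsection{Rough Paths Above the Theta Process}
Uniform convergence of driving signals does not imply convergence of the solutions of the differential equations they drive. By the theory of Lyons \cite{Lyons}, it is enough that the signals converge together with their iterated integrals in a suitable H\"older metric. For random walks with independent steps, such convergence is due to Breuillard, Friz and Huesmann \cite{BFH}.

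For theta sums, the only earlier proof we know is that of \cite{CS}. There the iterated integrals are reduced to the triangular sum $\sum_{k<\ell}\overline{z_k}z_\ell$, which is viewed as a rank two theta function. The triangle is cut into seven pieces, the singular pieces are decomposed dyadically and bounded by height functions using the work of Marklof and Welsh, and the limit is found from the joint equidistribution of two horocycle lifts. For recent limit laws for theta sums of higher rank, see \cite{GMO}.

\subsection{Main Result}
We identify $\C$ with $\R^2$, so that $X_N=(X_N^1,X_N^2)$. The space $\Cg$ of geometric rough paths is recalled in Section \ref{sec:rough}. The following is \cite[Theorem 1.1]{CS}, with formula \eqref{eq:area} added.

\begin{theorem}[Main Theorem]\label{thm:main}
Fix $(\alpha,\beta)\in\R^2\smallsetminus\Q^2$, and let $x$ have a law $\lambda$ which is absolutely continuous with respect to Lebesgue measure on $\R$. Let $\mathbf X_N(s,t)=(X_N(t)-X_N(s),\mathbb X_N(s,t))$, where
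\[
 \mathbb X_N^{i,j}(s,t)=\int_s^t\big(X_N^i(r)-X_N^i(s)\big)\de X_N^j(r),\qquad i,j\in\{1,2\}.
\]
For every $0<\gamma<\frac12$, the processes $\mathbf X_N$ converge in law in $\Cg$ to a geometric rough path $\mathbf X=(X,\mathbb X)$ above the theta process. The law of $\mathbf X$ does not depend on $\alpha$, $\beta$ or $\lambda$. For $0<t<T$ we have, in probability,
\begin{equation}\label{eq:area}
 \mathbb X^{1,2}(0,t)-\mathbb X^{2,1}(0,t)=\lim_{\delta\downarrow0}\frac1\delta\int_0^t\Im\big(\overline{X(r)}X(r+\delta)\big)\de r.
\end{equation}
\end{theorem}

The only fact about theta sums that we quote is Theorem \ref{thm:CM}, which defines $X$ and is also the starting point of \cite{CS}. We use no result of \cite{CS}, and every estimate is proved below.

Several of the ideas are borrowed. The role of the triangular sum was observed in \cite{CS}. We treat it by Weyl differencing \cite{Weyl}. Averaging over shifts, with the boundary terms handled by induction on the length, is familiar from proofs of the Burgess bound \cite[Chapter 12]{IK}. Lemma \ref{lem:triangle} is Cygan's triangle inequality on the Heisenberg group \cite{Cygan}. The regularization in \eqref{eq:area} is that of Russo and Vallois \cite{RV}, and its relation to rough paths is studied in \cite{GORT}. Our contribution is Lemma \ref{lem:window} and the observation that it suffices for the whole theorem.

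\section{The Theta Process}\label{sec:theta}

\begin{theorem}[{\cite[Theorem 1.3(ii)]{CM}}]\label{thm:CM}
Let $\alpha,\beta,\lambda$ be as in Theorem \ref{thm:main}. Then $X_N$ converges in law in $C([0,T],\C)$. The law of the limit $X$, called the theta process, does not depend on $\alpha$, $\beta$ or $\lambda$.
\end{theorem}

In \cite{CM} this is stated for $T=1$. The general case follows from the identity $X_N(t)=\sqrt q\,X_{qN}(t/q)$, with an integer $q\ge T$.

The density of $\lambda$ may be unbounded, so we compute means with a reference measure instead. Let $\mu$ be the probability measure with density $\frac13 2^{-|n|}$ on $[n,n+1)$, $n\in\Z$. \emph{Throughout, $E$ denotes integration in $x$ with respect to $\mu$.} If $F$ has period $1$, then $E(F)=\int_0^1F(x)\de x$. Since $\lambda$ is absolutely continuous with respect to $\mu$, the nondecreasing function $\psi(u)=\sup\{\lambda(A):\mu(A)\le u\}$ tends to $0$ as $u\downarrow0$. For measurable $F\ge0$ and $R>0$, Markov's inequality gives
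\begin{equation}\label{eq:markov}
 \lambda\{F>R\}\le\psi\big(E(F)/R\big).
\end{equation}

\section{Background on Rough Paths}\label{sec:rough}
The material in this section is standard; see \cite[Chapter 2]{FH}. Paths start at $0$, increments are written $Y_{s,t}=Y(t)-Y(s)$, and vectors and matrices carry the Euclidean norm. The \emph{canonical lift} of an absolutely continuous path $Y$ in $\R^2$ is $\mathbf Y=(Y,\mathbb Y)$, where $\mathbb Y(s,t)=\int_s^tY_{s,r}\otimes\mathrm dY(r)$ for $s\le t$.

\begin{definition}
For $0<\gamma<\frac12$, the space $\Cg$ is the closure of the set of canonical lifts of smooth paths on $[0,T]$ under the complete norm
\[
 \|\mathbf Y\|_\gamma=\sup_{0\le s<t\le T}\frac{|Y_{s,t}|}{(t-s)^\gamma}+\sup_{0\le s<t\le T}\frac{|\mathbb Y(s,t)|}{(t-s)^{2\gamma}}.
\]
\end{definition}

For $s\le u\le t$, canonical lifts, and hence all elements of $\Cg$, satisfy Chen's relation and the integration by parts formula:
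\begin{equation}\label{eq:algebra}
\begin{gathered}
 \mathbb Y(s,t)=\mathbb Y(s,u)+\mathbb Y(u,t)+Y_{s,u}\otimes Y_{u,t},\\
 \mathbb Y(s,t)+\mathbb Y(s,t)^{\top}=Y_{s,t}\otimes Y_{s,t}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:standard}
Let $0<\gamma<\gamma'<\frac12$.
\begin{itemize}
\item[(a)] The space $\Cg$ is Polish, and its Borel sets are generated by the evaluations at $0\le s<t<T$. The map $x\mapsto\mathbf X_N$ is continuous from $\R$ to $\Cg$.
\item[(b)] For each $R>0$, the set $\{\mathbf Y\in\Cg:\|\mathbf Y\|_{\gamma'}\le R\}$ is compact in $\Cg$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By Cauchy--Schwarz,
\[
 |f_{s,t}|\le\|f'\|_{L^2}(t-s)^{1/2},\qquad\Big|\int_s^tf_{s,r}\otimes\mathrm dg(r)\Big|\le\|f'\|_{L^2}\|g'\|_{L^2}(t-s).
\]
So the canonical lift is continuous on the separable space of paths with derivative in $L^2$, in which smooth paths are dense. It therefore maps that space onto a dense subset of $\Cg$. This gives separability and the claim about $\mathbf X_N$. The suprema in the norm may be taken over rational $s<t<T$, so balls are measurable with respect to the evaluations.

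(b) The set is closed and uniformly bounded, and it is equicontinuous by Chen's relation. If two of its elements differ by at most $\varepsilon$ at every $(s,t)$, then their distance in $\Cg$ is at most $2\varepsilon^{1-\gamma/\gamma'}(2R)^{\gamma/\gamma'}$. Now apply the Arzel\`a--Ascoli theorem.
\end{proof}

\section{Strategy of Proof of the Main Theorem}
In Section \ref{sec:window} we encode the iterated integrals of $Z$ in one complex function $I(s,t)$, and we estimate its average over $M$ consecutive windows of length $H$. The estimate is then used twice.
\begin{enumerate}
\item When $M$ is small compared with $H$, the average is close to the value on a single window. This bounds $I$ on all windows at once, and gives tightness (Section \ref{sec:tight}).
\item When $M$ is large compared with $H$, the estimate says that short windows contribute almost no area in total. Hence in any limit point the area is a fixed function of the path, and the limit is unique (Section \ref{sec:fdd}).
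\end{enumerate}
Neither step is contained in Theorem \ref{thm:CM}, since uniform convergence does not control area. For example, the paths $N^{-1/2}(\e{\pm Nt}-1)$ tend uniformly to $0$, while the signed areas they sweep out tend to $\pm\pi t$.

\section{\texorpdfstring{Rewriting $\mathbb X_N$ in Terms of Geometric Sums}{Rewriting the Iterated Integrals in Terms of Geometric Sums}}\label{sec:window}
For $\mathbf Y$ satisfying \eqref{eq:algebra}, let
\[
 I_{\mathbf Y}=\mathbb Y^{1,1}+\mathbb Y^{2,2}+i\,(\mathbb Y^{1,2}-\mathbb Y^{2,1}).
\]
This is the image of $\mathbb Y$ under the real linear map $v\otimes w\mapsto\overline vw$. By \eqref{eq:algebra},
\begin{align}
 I_{\mathbf Y}(s,t)&=I_{\mathbf Y}(s,u)+I_{\mathbf Y}(u,t)+\overline{Y_{s,u}}\,Y_{u,t},\label{eq:chen}\\
 \Re I_{\mathbf Y}(s,t)&=\tfrac12|Y_{s,t}|^2,\label{eq:real}\\
 \mathbb Y(s,t)&=\tfrac12Y_{s,t}\otimes Y_{s,t}+\tfrac12\Im I_{\mathbf Y}(s,t)\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\label{eq:recover}
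\end{align}
For the canonical lift of $Z$ we drop the subscript. Thus
\begin{equation}\label{eq:scaling}
 I(s,t)=\int_s^t\overline{Z_{s,r}}\de Z(r),\qquad I_{\mathbf X_N}(s,t)=\frac1N I(Ns,Nt).
\end{equation}

\begin{lemma}[Sliding window estimate]\label{lem:window}
For all integers $M,H\ge1$ there is a continuous function $W_{M,H}$ of $x$ such that
\[
 \sup_{m\in\Z_{\ge0}}\bigg|\frac1M\sum_{j=0}^{M-1}I(m+j,m+j+H)-\frac H2\bigg|\le W_{M,H},\qquad E(W_{M,H})\le H\sqrt{\frac HM}.
\]
\end{lemma}
\begin{proof}
Let $D_L(\theta)=\sum_{k=1}^L\e{k\theta}$. We integrate over one unit interval at a time, and then group the terms by $h=\ell-k$, using $\overline{z_k}z_{k+h}=z_h\,\e{khx}$. This gives
\[
 I(m,m+H)-\frac H2=\sum_{m<k<\ell\le m+H}\overline{z_k}z_\ell=\sum_{h=1}^{H-1}z_h\,\e{mhx}D_{H-h}(hx).
\]
The position $m$ enters only through $\e{mhx}$, so summing over $M$ consecutive positions produces a second geometric sum. The first inequality therefore holds with
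\[
 W_{M,H}(x)=\frac1M\sum_{h=1}^{H-1}|D_M(hx)|\,|D_{H-h}(hx)|.
\]
This function has period $1$. Since $\int_0^1|D_L(hx)|^2\de x=L$ for $h\ge1$, each term of the sum has mean at most $\sqrt{MH}$ by Cauchy--Schwarz.
\end{proof}

\section{\texorpdfstring{Tightness of $\mathbf X_N$}{Tightness}}\label{sec:tight}
Both levels of the rough path are controlled by
\[
 \rho(s,t)=|2I(s,t)|^{1/2}.
\]

\begin{lemma}\label{lem:triangle}
For $0\le s\le u\le t$ we have
\[
 \rho(s,t)\le\rho(s,u)+\rho(u,t)\qquad\text{and}\qquad|Z_{s,t}|\le\rho(s,t)\le t-s.
\]
\end{lemma}
\begin{proof}
The bound $|Z_{s,t}|\le\rho(s,t)$ follows from \eqref{eq:real}. Then \eqref{eq:chen} gives
\[
 \rho(s,t)^2\le\rho(s,u)^2+\rho(u,t)^2+2\rho(s,u)\rho(u,t),
\]
which is the triangle inequality. Finally, $\rho(s,t)=t-s$ when $Z$ is affine on $[s,t]$, and the upper bound follows by subdivision.
\end{proof}

\begin{proposition}\label{prop:max}
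For integers $k\ge0$ let $\omega_k=\sup_{m\in\Z_{\ge0}}\rho(m,m+2^k)$. Then
\[
 E(\omega_k)\le32\cdot2^{k/2}.
\]
\end{proposition}
\begin{proof}
We use induction on $k$. We always have $\omega_k\le2^k$, which suffices for $k\le10$. For $k>10$ put
\[
 H=2^k,\qquad M=2^{k-10},\qquad a=\omega_k,\qquad b=\sum_{0\le i<k-10}\omega_i.
\]
Let $0\le j<M$ be an integer. Expanding $j$ in base $2$ and using Lemma \ref{lem:triangle}, we get $\rho(n,n+j)\le b$ for all integers $n\ge0$. Now apply \eqref{eq:chen} to the interval $[m,m+j+H]$, cut first at $m+H$ and then at $m+j$. Comparing the results gives
\begin{align*}
 I(m,m+H)&-I(m+j,m+j+H)\\
 ={}&I(m,m+j)-I(m+H,m+H+j)\\
 &+\overline{Z_{m,m+j}}\,Z_{m+j,m+j+H}-\overline{Z_{m,m+H}}\,Z_{m+H,m+H+j}.
\end{align*}
The right side has modulus at most $b^2+2ab$. We average over $j$, apply Lemma \ref{lem:window}, and take the supremum over $m$ to obtain
\[
 \tfrac12a^2\le\tfrac12H+W_{M,H}+b^2+2ab.
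\]
Equivalently, $(a-2b)^2\le H+2W_{M,H}+6b^2$, and so
\[
 a\le(H+2W_{M,H})^{1/2}+5b.
\]
Since $E(W_{M,H})\le32H$, the first term has mean at most $\sqrt{65H}\le9\sqrt H$. By the induction hypothesis, $E(b)\le32\sqrt M/(\sqrt2-1)\le3\sqrt H$. Hence $E(a)\le24\sqrt H$, which completes the induction.
\end{proof}

The supremum over positions is already inside this mean. For that reason no higher moments are needed to reach every exponent below $\frac12$.

\begin{theorem}\label{thm:tight}
For every $0<\gamma<\frac12$, the laws of $\mathbf X_N$ under $\lambda$ are tight on $\Cg$.
\end{theorem}
\begin{proof}
Fix $\gamma'\in(\gamma,\frac12)$. Any interval $[u,v]\subset[0,NT]$ can be cut into at most two pieces of length at most $\min(1,v-u)$, together with pieces which have integer endpoints and distinct lengths $2^k\le v-u$. By Lemma \ref{lem:triangle},
\[
 \rho(u,v)\le2\min(1,v-u)+\sum_{1\le2^k\le v-u}\omega_k\le(v-u)^{\gamma'}\Big(2+\sum_{1\le2^k\le NT}2^{-k\gamma'}\omega_k\Big).
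\]
By \eqref{eq:scaling}, it follows that $|2I_{\mathbf X_N}(s,t)|^{1/2}\le K_N(t-s)^{\gamma'}$ for $0\le s\le t\le T$, where
\[
 K_N=N^{\gamma'-1/2}\Big(2+\sum_{1\le2^k\le NT}2^{-k\gamma'}\omega_k\Big).
\]
Then \eqref{eq:real} and \eqref{eq:recover} give $\|\mathbf X_N\|_{\gamma'}\le K_N+K_N^2$. By Proposition \ref{prop:max},
\[
 E(K_N)\le N^{\gamma'-1/2}\Big(2+32\sum_{1\le2^k\le NT}2^{k(1/2-\gamma')}\Big)\le C,
\]
with $C$ depending only on $\gamma'$ and $T$. So \eqref{eq:markov} yields
\[
 \sup_N\lambda\{\|\mathbf X_N\|_{\gamma'}>R+R^2\}\le\psi(C/R).
\]
The right side tends to $0$ as $R\to\infty$, and Lemma \ref{lem:standard}(b) gives tightness.
\end{proof}

\section{\texorpdfstring{Convergence of Finite Dimensional Distributions of $\mathbf X_N$}{Convergence of Finite Dimensional Distributions}}\label{sec:fdd}

\begin{proposition}\label{prop:identify}
Suppose that, under $\lambda$, a subsequence of $(\mathbf X_N)$ converges in law in $\Cg$ to $\mathbf Y=(Y,\mathbb Y)$. Then for $0<t<T$ we have, in probability,
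\begin{equation}\label{eq:identify}
 I_{\mathbf Y}(0,t)=\frac t2+\lim_{\delta\downarrow0}\frac1\delta\int_0^t\overline{Y(r)}\,Y_{r,r+\delta}\de r.
\end{equation}
\end{proposition}
\begin{proof}
Fix $0<\delta<T-t$. Put $M=\lfloor tN\rfloor$ and $H=\lfloor\delta N\rfloor$, which are positive for large $N$, and consider
\[
 F_{N,\delta}=\frac1H\sum_{j=0}^{M-1}I_{\mathbf X_N}\!\left(\tfrac jN,\tfrac{j+H}N\right)-\frac M{2N},\qquad
 F_\delta=\frac1\delta\int_0^tI_{\mathbf Y}(r,r+\delta)\de r-\frac t2.
\]
Along the subsequence, $F_{N,\delta}\to F_\delta$ in law. Indeed, by Skorokhod's representation theorem we may assume for this purpose that $I_{\mathbf X_N}\to I_{\mathbf Y}$ uniformly, almost surely. As $I_{\mathbf Y}$ is uniformly continuous, the Riemann sums then converge to the integral.

By \eqref{eq:scaling} and Lemma \ref{lem:window},
\[
 E|F_{N,\delta}|\le\frac M{NH}\,E(W_{M,H})\le\frac{\sqrt{MH}}N\le\sqrt{t\delta}.
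\]
The portmanteau theorem and \eqref{eq:markov} now give $\mathbb P\{|F_\delta|>\varepsilon\}\le\psi(\sqrt{t\delta}/\varepsilon)$ for every $\varepsilon>0$. Thus $F_\delta\to0$ in probability as $\delta\downarrow0$.

On the other hand, \eqref{eq:chen} says that
\[
 I_{\mathbf Y}(0,r+\delta)-I_{\mathbf Y}(0,r)=I_{\mathbf Y}(r,r+\delta)+\overline{Y(r)}\,Y_{r,r+\delta}.
\]
Integrating over $r\in[0,t]$ and dividing by $\delta$, we get
\[
 \frac1\delta\int_t^{t+\delta}I_{\mathbf Y}(0,r)\de r-\frac1\delta\int_0^\delta I_{\mathbf Y}(0,r)\de r=F_\delta+\frac t2+\frac1\delta\int_0^t\overline{Y(r)}\,Y_{r,r+\delta}\de r.
\]
By continuity, the left side tends to $I_{\mathbf Y}(0,t)$ as $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem \ref{thm:main}]
By Theorem \ref{thm:tight} and Prokhorov's theorem, every subsequence of $(\mathbf X_N)$ has a further subsequence which converges in law in $\Cg$. Let $\mathbf Y=(Y,\mathbb Y)$ be such a limit. By Theorem \ref{thm:CM}, the path $Y$ has the law of $X$.

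Let $t_1,\dots,t_n\in(0,T)$. Proposition \ref{prop:identify} exhibits
\[
 \big(Y,I_{\mathbf Y}(0,t_1),\dots,I_{\mathbf Y}(0,t_n)\big)
\]
as a limit in probability of fixed continuous functions of $Y$. Its law is therefore determined by the law of $X$. By \eqref{eq:chen} and \eqref{eq:recover}, so are the finite dimensional distributions of $\mathbf Y$ on $0\le s<t<T$. By Lemma \ref{lem:standard}(a), so is the law of $\mathbf Y$.

Hence all limit points have the same law, which does not depend on $\alpha$, $\beta$ or $\lambda$, and the whole sequence converges. The limit takes values in $\Cg$ and its first level is the theta process. Formula \eqref{eq:area} is the imaginary part of \eqref{eq:identify}.
\end{proof}

\section{L\'evy Area and Closing Remarks}
The left side of \eqref{eq:area} is the L\'evy area of the theta process, in the normalization of \cite{CS}. The formula shows that $\mathbf X$ is almost surely equal to a measurable function of $X$. In this sense, the small spirals of $X_N$ which disappear in the limit leave no extra area behind.

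\begin{remark}
The function $W_{M,H}$ does not involve $\alpha$ or $\beta$. The hypothesis $(\alpha,\beta)\notin\Q^2$ was used only to know the law of $Y$, and finite dimensional distributions suffice for that. So for any $(\alpha,\beta)\in\R^2$ and any absolutely continuous $\lambda$, the lifts $\mathbf X_N$ converge in law in $\Cg$ as soon as the finite dimensional distributions of $X_N$ converge.
\end{remark}

\begin{remark}
Besides the convergence theorem, \cite{CS} describes the limit in terms of rank two theta functions. That description is not part of Theorem \ref{thm:main}, and our argument does not recover it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BFH} E. Breuillard, P. Friz and M. Huesmann, \emph{From random walks to rough paths}, Proc. Amer. Math. Soc. \textbf{137} (2009), 3487--3496.

\bibitem{CM} F. Cellarosi and J. Marklof, \emph{Quadratic Weyl sums, automorphic functions, and invariance principles}, Proc. Lond. Math. Soc. (3) \textbf{113} (2016), 775--828; arXiv:1501.07661.

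\bibitem{CS} F. Cellarosi and Z. Selk, \emph{Stochastic calculus for the theta process}, arXiv:2406.05523 (2024).

\bibitem{Cygan} J. Cygan, \emph{Subadditivity of homogeneous norms on certain nilpotent Lie groups}, Proc. Amer. Math. Soc. \textbf{83} (1981), 69--70.

\bibitem{FH} P. K. Friz and M. Hairer, \emph{A Course on Rough Paths}, 2nd ed., Springer, 2020.

\bibitem{GORT} A. Gomes, A. Ohashi, F. Russo and A. Teixeira, \emph{Rough paths and regularization}, arXiv:2106.08054 (2021).

\bibitem{GMO} J. Griffin, J. Marklof and T. Osman, \emph{Limit laws for Siegel theta sums}, arXiv:2611.34514 (2026).

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{JvH} W. B. Jurkat and J. W. van Horne, \emph{The proof of the central limit theorem for theta sums}, Duke Math. J. \textbf{48} (1981), 873--885.

\bibitem{Lyons} T. J. Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat. Iberoamericana \textbf{14} (1998), 215--310.

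\bibitem{Marklof} J. Marklof, \emph{Limit theorems for theta sums}, Duke Math. J. \textbf{97} (1999), 127--153.

\bibitem{RV} F. Russo and P. Vallois, \emph{Forward, backward and symmetric stochastic integration}, Probab. Theory Related Fields \textbf{97} (1993), 403--421.

\bibitem{Weyl} H. Weyl, \emph{\"Uber die Gleichverteilung von Zahlen mod.\ Eins}, Math. Ann. \textbf{77} (1916), 313--352.

\end{thebibliography}

\end{document}
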